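# Monotone rounding of Kerr-like black hole shadows in a modified gravity theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The shadow of a Kerr-MOG black hole has been found numerically to grow and to become less distorted as the deviation parameter $\alpha$ increases. We prove a stronger statement for all $\alpha\ge0$, spins and inclinations. When rescaled to a common circumscribed circle, the noncircular shadows are strictly nested: they expand with $\alpha$ and contract with spin and inclination. The rounding persists if the spin grows as fast as $(1+\alpha)^{1/2}$, and this exponent is optimal. Both standard distortion parameters and the isoperimetric ratio are strictly monotone, which gives sharp bounds on the shape. We also bound the growth rate of the shadow, and show that the reported decrease of the peak energy emission rate holds for $a/M\le0.72$ but fails for $a/M\ge0.79$.

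## I. Introduction

The Event Horizon Telescope images of M87\* and Sgr A\* [1] have made the black hole shadow a practical test of gravity. Its size can be interpreted only when the mass-to-distance ratio is known. Its shape needs no such input.

The Kerr shadow was calculated by Bardeen [2]. Hioki and Maeda described it by a radius $R_s$ and a distortion $\delta_s$ [3], and Tsukamoto, Li and Bambi added a second distortion $\epsilon$ [4]. Whether the contour determines the black hole was studied in Refs. [5–7], and inequalities for its size in Ref. [8]. Gralla and Lupsasca described the Kerr contour by its support function [9], a tool we also use.

Moffat's scalar-tensor-vector gravity (MOG) has a rotating black hole with one extra parameter $\alpha$ [10]. Wang, Xu and Wei [11] evaluated its shadow for selected spins and inclinations. At fixed Newton mass and spin, they found that the radius and perimeter increase with $\alpha$, while $\delta_s$, $\epsilon$ and the peak emission rate decrease. Guo, Obers and Yan noted that the trend in size reverses for near-extremal holes at fixed ADM mass [12]. Later work obtained observational constraints [13] and added a cosmological constant [14]. The closest analytic result is that of Kobialko and Gal'tsov [15], who expanded the Kerr–Newman shadow through fifth order for small spin and charge. To our knowledge, the evidence for monotonicity of the shape has so far been numerical or perturbative.

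Here we prove an inclusion between entire rescaled shadows, valid up to and including extremality. It implies the distortion trends of Ref. [11], and it holds under a weaker, optimal condition on the spin. We then prove the corresponding monotonicity of the isoperimetric ratio, which does not follow from inclusion. All arguments are analytic.

Section II recalls the metric. In Sec. III we express the capture region as an intersection of discs. Section IV treats the apparent shape and the observables, and Sec. V concludes.

## II. Field equation and MOG black hole

With the vector mass neglected and $G=G_{\rm N}(1+\alpha)$ constant, the vacuum MOG equations have the Einstein–Maxwell form. For $G_{\rm N}=1$ the rotating solution is [10]

$$ds^2=-\frac{\Delta}{\Sigma}(dt-a\sin^2\!\vartheta\,d\phi)^2+\frac{\sin^2\!\vartheta}{\Sigma}\big[(r^2+a^2)d\phi-a\,dt\big]^2+\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\vartheta^2,$$

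where $\Sigma=r^2+a^2\cos^2\vartheta$ and

$$\Delta=r^2-2(1+\alpha)Mr+a^2+\alpha(1+\alpha)M^2 .$$

Here $M$ is the Newton mass and $\mathcal M=(1+\alpha)M$ is the ADM mass [16]. The geometry is Kerr–Newman with $Q^2/\mathcal M^2=\alpha/(1+\alpha)$, so our results also apply to that family. A horizon exists when

$$\chi\equiv\frac{a}{M\sqrt{1+\alpha}}\in[0,1].$$

The observer is at infinity, with inclination $\theta\in[0,\pi/2]$. Unless $\mathcal M$ or $M$ is displayed, we use units $\mathcal M=1$ and write

$$n=\frac1{1+\alpha},\quad q=1-n,\quad s=a\sin\theta,\quad c=a\cos\theta,\quad b=\sqrt{n-a^2},\quad e=b^2+s^2 .$$

Then $a^2=n\chi^2$, $e=n-c^2$, $\Delta=(r-1)^2-b^2$ and $r_+=1+b$.

## III. Photon orbits

### A. Equations of geodesic motion

A photon of unit energy with impact parameters $\xi,\eta$ obeys $\Sigma^2(dr/d\tau)^2=\mathcal R$, where

$$\mathcal R=(r^2+a^2-a\xi)^2-\Delta\,[\eta+(\xi-a)^2].$$

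Its celestial coordinates satisfy $x=-\xi\csc\theta$ and $y^2=\eta+a^2\cos^2\theta-\xi^2\cot^2\theta$. With $X=x+s$, this gives

$$\mathcal R=(r^2+p)^2-\Delta K,\qquad p=c^2+sX,\qquad K=X^2+y^2 .$$

The shadow $S$, including its edge, is the set of points with $\mathcal R\ge0$ for all $r>r_+$.

### B. Spherical photon orbits

Consider $\Psi(r,\lambda)=2\lambda(r^2+p)-\lambda^2\Delta(r)$. For $r>r_+$ and $\lambda>2$, respectively, define

$$\Psi_1(r)=\max_\lambda\Psi=\frac{(r^2+p)^2}{\Delta},\qquad 
\Psi_2(\lambda)=\max_r\Psi=2\lambda p+\frac{\lambda^3}{\lambda-2}-(1-b^2)\lambda^2 .$$

The second maximum is attained at $r=\lambda/(\lambda-2)$, and $\Psi_2$ is strictly convex. The shadow condition is $K\le\inf\Psi_1$. We show that it is equivalent to $K\le\inf\Psi_2$.

Suppose first that $r_+^2+p>0$. Then $\Psi_1$ diverges at both ends of its domain and has a minimum at some $r_*$. At $\lambda_*=(r_*^2+p)/\Delta(r_*)>0$, both partial derivatives of $\Psi$ vanish. The $r$ equation gives $\lambda_*=2r_*/(r_*-1)>2$. Thus $\lambda_*$ is a critical point of $\Psi_2$, hence its minimum, and $\min\Psi_1=\min\Psi_2$.

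If instead $r_+^2+p\le0$, then $K>0$, and there are three cases.

- If $b>0$, then $\inf\Psi_1=0$ and $\Psi_2(2r_+/b)\le0$, so both conditions fail.
- If $b=0$ and $p<-1$, then $\inf\Psi_1=0$ and $\inf\Psi_2=-\infty$, so both fail.
- If $b=0$ and $p=-1$, both infima equal $4$.

Completing the square in $X$, we obtain an intersection of discs,

$$S=\bigcap_{\lambda>2}\big\{(X-s\lambda)^2+y^2\le F(\lambda)\big\},\qquad F=\frac{\lambda^3}{\lambda-2}-q\lambda^2-c^2\lambda(\lambda-2). \tag{1}$$

In particular $S$ is convex. With $\mu=\lambda-2$,

$$F=8/\mu+12-4q+(2+4e+2c^2)\mu+e\mu^2 .$$

This has a unique minimum $R^2$, at $\lambda_0=2+2/u$. From now on $r$ denotes $u+1$. The minimum is given by

$$u(u^2-1)=2er+c^2u,\qquad R^2=\frac{4r^2m}{u^2},\qquad m\equiv u^2-e=u+e+\frac{c^2u}{r}. \tag{2}$$

Put $W=u^3+e$. Since $0<2er+c^2u\le2r$, Eq. (2) implies

$$1<u\le2,\quad e\le\tfrac12u(u-1),\quad m\ge\tfrac12ur,\quad W\le(2u-1)m,\quad R\ge4. \tag{3}$$

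Differentiating the cubic and the minimum value of $F$ gives

$$d\ln u=\frac{2r\,dn-(u+2)\,d(c^2)}{2W},\qquad d\ln R=\frac{r\,dn-d(c^2)}{2rm}. \tag{4}$$

## IV. Shadows of MOG black hole

### A. Apparent shape

For $s=0$ the shadow is a disc of radius $R$. We assume $s>0$ whenever the shape is discussed. Define the *normalized shadow* $\hat S$ by the coordinates $\hat x=(X-s\lambda_0)/R$ and $\hat y=y/R$.

Let $v=\mu u/2$ and $\sigma=s(\lambda-\lambda_0)/R$. We have exactly $F=R^2+(\lambda-\lambda_0)^2(e+u^3/v)$, so Eq. (1) becomes

$$\hat S=\bigcap_{\sigma>-1/B}\big\{(\hat x-\sigma)^2+\hat y^2\le E(\sigma)\big\},\qquad E=1+\sigma^2\Big(1+D+\frac Av\Big),\quad v=1+B\sigma, \tag{5}$$

where

$$B=\frac{Ru}{2s},\qquad C=\frac{8u^3}{sR^3},\qquad D=\frac{b^2}{s^2},\qquad A=\frac{u^3}{s^2}=\sqrt{CB^3}.$$

The shape therefore depends only on $B$, $C$ and $D$.

To find the support function, put $g=\sqrt E$. Then

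$$g\,g_{\sigma\sigma}=1+D+A/v^3-g_\sigma^2,$$

so $g_{\sigma\sigma}>0$ wherever $|g_\sigma|\le1$. Also $g_\sigma\to-\infty$ as $v\to0$, $g_\sigma(0)=0$, and $g_\sigma\to\sqrt{1+D}$ as $\sigma\to\infty$. Hence $g_\sigma=-z$ has exactly one solution $\sigma(z)$ for each $z\in(-1,1]$, and also for $z=-1$ if $D>0$.

Write $z=\cos\varphi$ and consider the point $(\sigma+g\cos\varphi,\,g\sin\varphi)$ with $\sigma=\sigma(z)$. Its squared distance from $(\sigma',0)$, minus $E(\sigma')$, is concave in $\sigma'$ because $E_{\sigma\sigma}>2$. This difference vanishes together with its derivative at $\sigma'=\sigma$. The point therefore lies in every disc, and the support function of $\hat S$ in the direction $\varphi$ is

$$h(z)=\min_\sigma\,[\sigma z+g(\sigma)],\qquad h'(z)=\sigma(z). \tag{6}$$

In particular, $\hat S$ lies in the unit disc and contains $(0,\pm1)$. Thus $R$ is both the half-height and the circumradius of the shadow.

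Along any path in parameter space, at fixed $\sigma$,

$$\dot E=\sigma^2\left[\dot D+\frac{A}{2v}\frac{\dot C}{C}+\frac{A(v+2)}{2v^2}\frac{\dot B}{B}\right]. \tag{7}$$

Call a path *rounding* if $B$ strictly increases and $C,D$ do not decrease. Along such a path the range of $\sigma$ in Eq. (5) shrinks, and every remaining disc with $\sigma\ne0$ grows. Hence $\hat S$ expands, and by Eq. (6), $h(z)$ strictly increases for all $z\in(-1,1]$ with $z\neq0$. We now identify the rounding paths.

*Variation of $\alpha$ at fixed $\chi,\theta$.* Here $D$ is constant, and $c^2$ and $s^2$ are proportional to $n$. Per unit increase of $\ln(1+\alpha)$, Eq. (4) gives $d\ln u=-u(u^2-1)/(2W)$ and $d\ln R=-(m-u)/(2m)$. Using Eq. (2), we find

$$\frac{\partial\ln B}{\partial\ln(1+\alpha)}=\frac{u^3(q+c^2/r)}{2mW},\qquad
\frac{\partial\ln C}{\partial\ln(1+\alpha)}=\frac{u\,[\,q(4m-3u^2)+c^2(2m-3u^2/r)\,]}{2mW}. \tag{8}$$

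By Eq. (3), $4m\ge2ur\ge3u^2$ and $2m\ge ur>3u^2/r$. Both derivatives are therefore nonnegative. The first vanishes only at $\alpha=0$, $\theta=\pi/2$. So increasing $\alpha$ is rounding.

*Variation of the spin at fixed $\alpha,\theta$.* Define

$$U_\pm=\frac{u+2}{W}\pm\frac1{rm}.$$

Both are positive by Eq. (3). We obtain

$$\frac{\partial\ln B}{\partial\ln\chi}=-1-c^2U_+,\qquad \frac{\partial\ln C}{\partial\ln\chi}=-1-3c^2U_- .$$

Since $D$ decreases with $\chi$, decreasing $\chi$ is rounding.

*Variation of the inclination at fixed $\alpha,\chi$.* Now $d(c^2)=-d(s^2)$, so

$$\frac{\partial\ln B}{\partial\ln s}=-1+s^2U_+,\qquad\frac{\partial\ln C}{\partial\ln s}=-1+3s^2U_- .$$

Regard $eU_-$ as a function of $e\in[0,u(u-1)/2]$ at fixed $u$. Its derivative is

$$\frac{(u+2)u^3}{W^2}-\frac{u^2}{rm^2}\ge\frac{u^2}{m^2}\left[\frac{u(u+2)}{(2u-1)^2}-\frac1r\right]>0 .$$

Evaluation at the upper endpoint gives

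$$3eU_-\le1-\frac{(2-u)(u^2-u+4)}{(2u-1)r^2}\le1 .$$

Moreover $e/m\le1/3$, so $eU_+=eU_-+2e/(rm)\le2/3$. Since $s^2\le e$ and $D$ does not increase with $s$, decreasing $\theta$ is rounding. We have proved the main result.

**Result 1.** *On the full range $\alpha\ge0$, $0<\chi\le1$, $0<\theta\le\pi/2$, the normalized shadows are nested:*

$$\alpha\le\alpha',\quad\chi\ge\chi',\quad\theta\ge\theta'\quad\Longrightarrow\quad\hat S(\alpha,\chi,\theta)\subseteq\hat S(\alpha',\chi',\theta').$$

*The inclusion is proper unless the two parameter triples coincide.*

At fixed $a/M$, as in Ref. [11], increasing $\alpha$ also decreases $\chi$, so the result applies. More generally, it applies to $a/M\propto(1+\alpha)^\gamma$ for every $\gamma\le1/2$.

The exponent $1/2$ is optimal. At $\alpha=0$ and $\theta=\pi/2$, both derivatives in Eq. (8) vanish. For $\gamma>1/2$ and any initial spin $0<a/M<1$, the increase of $\chi$ therefore dominates at first, and $\hat S$ contracts.

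The same cancellation shows that an edge-on normalized shadow with $\chi<1$ agrees with that of a Kerr black hole of spin $\chi$ up to $O(\alpha^2)$. At leading order in the spin, this can be read off from the axis ratio in Ref. [15].

### B. Observables

**Distortions.** Let $h_\pm=h(\pm1)\le1$ be the right and left extents of $\hat S$. The reference circle of Ref. [3] passes through $(0,\pm1)$ and $(h_+,0)$. Its center is $(-\kappa,0)$, where $\kappa=(1-h_+^2)/(2h_+)$. Let $(-x_*,1/2)$ be the left boundary point at half the maximal height. The definitions used in Ref. [11] then become

$$R_s=\frac{\mathcal MR}2\Big(h_++\frac1{h_+}\Big),\qquad
\delta_s=\frac{2(1-h_+h_-)}{1+h_+^2},\qquad
(1-\epsilon)^2=\frac{(x_*-\kappa)^2+1/4}{1+\kappa^2}. \tag{9}$$

By Result 1, the smallest $\hat S$ at given $\alpha$ occurs for $\chi=1$ and $\theta=\pi/2$. In that case

$$a=\sqrt n,\qquad u=\tfrac12\big(1+\sqrt{1+8n}\big),\qquad R^2=2r^3/u .$$

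With $t=(a^2+2/\mu)^{1/2}>a$, one finds $\sqrt F\pm a\lambda=\pm4a+2(t\mp a)+2/(t\mp a)$. Taking infima over $t$ yields

$$h_+=\frac{4+2a-2a/u}{R},\qquad h_-=\frac{2a+2a/u+\ell}{R},\qquad
\ell=\begin{cases}4(1-a),&a\le1/2,\\ 1/a,&a\ge1/2.\end{cases} \tag{10}$$

Denote the resulting value of $\delta_s$ by $\delta_{\max}(\alpha)$. The case $\alpha=0$ shows that every shadow satisfies

$$h_+\ge5/\sqrt{27},\qquad h_-\ge4/\sqrt{27}. \tag{11}$$

Convexity gives $x_*\ge h_-/2$, so Eq. (11) implies $x_*>\kappa$. Along a rounding path, $h_+$ strictly increases, $\kappa$ strictly decreases, and $h_-$ and $x_*$ do not decrease. Equation (9) now gives the following.

**Result 2.** *For $s>0$, both $\delta_s$ and $\epsilon$ strictly decrease with $\alpha$, at fixed $\chi$ or at fixed $a/M$. Both strictly increase with $\chi$ and with $\theta$. The sharp bound $\delta_s\le\delta_{\max}(\alpha)$ holds, where $\delta_{\max}$ decreases strictly from $7/26$ at $\alpha=0$ to zero as $\alpha\to\infty$.*

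A measured nonzero distortion thus bounds $\alpha$ from above, with no knowledge of the mass, distance, spin or inclination.

**Isoperimetric ratio.** Let $P$ and $\mathcal A$ be the perimeter and area of $\hat S$, and let $\mathcal I=P^2/(4\pi\mathcal A)$. Both $P$ and $\mathcal A$ grow along a rounding path, so $\mathcal I$ needs a separate argument.

Assume first that $D>0$, so that $h$ is smooth on $[-1,1]$. Take a point of a rounding path with $\dot B>0$, and put

$$\omega=-h'',\qquad\psi=\dot h=\frac{\dot E}{2g}\ge0 .$$

We first establish three properties:

- (a) $\omega$ is positive and increases with $\varphi\in[0,\pi]$;
- (b) $\psi'(0)=0$, and $\psi'>0$ on $(0,1]$;
- (c) $\psi''\ge0$ on $[-1,0]$.

Use $v$ as the variable and set $w=v-1$. Then $E=1+w^2(l+k/v)$, where $k=A/B^2=u^3/(r^2m)$ and $l=(1+D)/B^2=ke/u^3$. By Eq. (3),

$$2/9\le k\le1/2,\qquad l\le k/8 .$$

On the contour, $z=-Bg_v$. Hence $v$ increases with $\varphi$, and $|g_v|\le1/B\le\sqrt l$. At $v=1/2$ we would have $g_v^2=(l+3k)^2/(4+l+2k)>l$. Therefore $v>1/2$ on the whole contour.

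Define

$$Z=2EE_{vv}-E_v^2=4g^3g_{vv}=4E\,(l+k/v^3-g_v^2)>0 .$$

Since $Z_v=-12kE/v^4$, we have

$$-\frac{Z_v}{Z}\ge\frac{3k}{v(lv^3+k)}\ge\frac{24}{v(v^3+8)}. \tag{12}$$

Now $\omega=4g^3/(B^2Z)$, so $(\ln\omega)_v=3g_v/g-Z_v/Z$. This is positive for $v\ge1$. For $v<1$ it is at least $8/3-3\sqrt l>0$. This proves (a).

By Eq. (7), $\dot E$ is a nonnegative combination of

$$f_0=w^2,\qquad f_1=w^2/v,\qquad f_2=w^2(v+2)/v^2,$$

and the coefficient of $f_2$ is positive. Each $f_i$ contributes $-N_i/(BZ)$ to $\psi'(z)$, where $N_i=2E(f_i)_v-f_iE_v$. Explicitly,

$$\begin{aligned}
N_0&=4w+w^3\big[2l+k(3v-1)/v^2\big],\\
N_1&=2(1-v^{-2})+w^3\big[2l/v^2+k(v+1)/v^3\big],\\
N_2&=2(v^3+3v-4)/v^3+(w/v)^3\big[(k-2l)v+6k/v-k+8l\big].
\end{aligned}$$

All three square brackets are positive for $v>1/2$. Each $N_i$ thus has the sign of $w$, which proves (b).

For (c), it suffices that each $N_i/Z$ increase for $v>1$. There $N_0$ and $N_1$ are positive and increasing term by term, while $Z$ decreases. For the remaining function,

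$$v^4(N_2)_v=12(2-v)+w^2\big[(k-2l)(v^2+2v)+24k/v-9k+24l\big].$$

Because $k-2l\ge3k/4$ and $3v/2+24/v\ge12$, the bracket is at least $3k(1+v^2/4)$. This settles $1<v\le2$. For $v\ge2$ we have $N_2\ge2$, and Eq. (12) gives $-v^4Z_v/Z\ge12$. Hence

$$v^4Z\,(N_2/Z)_v\ge12(4-v)+3kw^2(1+v^2/4).$$

The right side is positive for $v\le4$. For $v>4$ it exceeds $12(4-v)+w^2=(v-7)^2$. This proves (c).

We now vary $\mathcal I$. The radius of curvature is $\rho=h+h_{\varphi\varphi}$, with mean $\bar\rho=P/2\pi$. The standard variation formulas are $\dot P=\oint\psi\,d\varphi$ and $\dot{\mathcal A}=\oint\rho\psi\,d\varphi$. The isoperimetric inequality gives $2\mathcal A/P\le\bar\rho$. Therefore

$$-\frac{\dot{\mathcal I}}{\mathcal I}\ge\frac2{\mathcal A}\int_0^\pi\psi\,(\rho-\bar\rho)\,d\varphi=\frac2{\mathcal A}\int_{-1}^1\psi'J\,dz,\qquad J(\varphi)=\int_0^\varphi(\rho-\bar\rho)\,d\varphi' . \tag{13}$$

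Up to an affine function of $z$, which does not affect $J$,

$$h=-\int_0^\pi(\cos\varphi-\cos\beta)_+\,\omega(\beta)\sin\beta\,d\beta .$$

The function $-(\cos\varphi-\cos\beta)_+$ has $\rho=\cos\beta\,\mathbf 1_{\varphi<\beta}-\sin\beta\,\delta(\varphi-\beta)$. With $j(\beta)=\sin\beta-\beta\cos\beta\ge0$, it follows that

$$J=\int_0^\pi J_\beta\,\omega(\beta)\sin\beta\,d\beta,\qquad
\pi J_\beta(\varphi)=\begin{cases}\varphi\,j(\pi-\beta),&\varphi<\beta,\\-(\pi-\varphi)\,j(\beta),&\varphi>\beta.\end{cases}$$

We estimate the two halves of the last integral in Eq. (13) separately.

For the half $z\ge0$, note that $\omega\equiv1$ corresponds to $h=-z^2/2$ and $J=\frac38\sin2\varphi$. Property (a) and the signs of $J_\beta$ then imply $J(\varphi)\ge\frac38\,\omega(\varphi)\sin2\varphi$.

For the half $z\le0$, note that each $J_\beta$ changes sign once, from positive to negative, and satisfies $\int_0^\pi J_\beta\sin\varphi\,d\varphi=0$. Hence $V(z)\equiv-\int_{-1}^zJ\,dz'\ge0$. By (b) and (c),

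$$\int_{-1}^0\psi'J\,dz=\int_{-1}^0\psi''V\,dz\ge0 .$$

Combining the two halves, we find

$$-\frac{\dot{\mathcal I}}{\mathcal I}\ge\frac{3}{4\mathcal A}\int_0^1\psi'\,\omega\sin2\varphi\,dz>0. \tag{14}$$

This lower bound involves the contour only for $z\in[0,1]$, and it stays continuous and positive as $\chi\to1$. By Eq. (6), $\hat S$ and $\mathcal I$ are continuous in that limit. Integrating Eq. (14) along a path and then letting $\chi\to1$ extends the strict monotonicity to extremal black holes.

The extremal edge-on Kerr shadow is the convex hull of a cardioid with polar equation $\varrho=4M(1+\cos\vartheta)$ [9,17]. Its boundary consists of the arc $|\vartheta|\le2\pi/3$ and the chord joining its ends. Its perimeter is $18\sqrt3\,M$ and its area is $(16\pi+15\sqrt3)M^2$.

**Result 3.** *For $s>0$, the isoperimetric ratio strictly decreases with $\alpha$, at fixed $\chi$ or at fixed $a/M$. It strictly increases with $\chi$ and with $\theta$. Every Kerr-MOG shadow satisfies*

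$$1\le\mathcal I\le\frac{243}{\pi(16\pi+15\sqrt3)}\approx1.0145,$$

*and the upper bound is attained only by the extremal Kerr black hole seen edge-on.*

**Radius and perimeter.** Now fix $M$, $a$ and $\theta$, and let $\partial$ denote $d/d\ln(1+\alpha)$. In physical units the disc centers in Eq. (1) are fixed, and

$$\partial(\mathcal M^2F)=\mathcal M^2\lambda^2(n+4/\mu)>0 .$$

Thus the unscaled shadows also expand with $\alpha$.

In units $\mathcal M=1$ we have $\partial n=-n$ and $\partial(c^2)=-2c^2$. Equation (4) gives

$$\partial\ln(\mathcal MR)=1-\frac{e+c^2(u-1)/r}{2m},\qquad\partial\ln u=\frac{c^2-re}{W}\le1 .$$

By Eq. (2),

$$m-3\big[e+c^2(u-1)/r\big]=u(2-u)+c^2(3-u)/r\ge0 .$$

Therefore

$$5/6\le\partial\ln(\mathcal MR)<1, \tag{15}$$

with equality only if $\alpha=c=0$. The physical perimeter is $P_s=\mathcal MRP$, and $P$ does not decrease with $\alpha$ by Result 1.

For $R_s$ we also need an upper bound on $\partial h_+$. Write $Rh_+=X_r-s\lambda_0$, where $X_r=\min_\lambda(s\lambda+\sqrt F)$. The minimizer has $\mu\le2/u<2$, so $c^2\mu/\lambda\le n/2$. Consequently

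$$\frac{\partial(\mathcal MX_r)}{\mathcal M}=\frac{\lambda^2(n+4/\mu)}{2\sqrt F}\le\sqrt F\le X_r-2s .$$

Also $-\partial\lambda_0=(2/u)\,\partial\ln u\le2$. Since the physical value of $s$ is fixed, these bounds give

$$\frac{\partial(\mathcal MRh_+)}{\mathcal M}\le X_r\le R+s\lambda_0\le2R .$$

Equations (11) and (15) then yield $0\le\partial\ln h_+\le2/h_+-5/6<2$. Finally, by Eq. (9),

$$\partial\ln R_s=\partial\ln(\mathcal MR)-\frac{1-h_+^2}{1+h_+^2}\,\partial\ln h_+ ,$$

and the fraction is at most $1/26$ by Eq. (11). Hence $\partial\ln R_s\ge5/6-1/13>3/4$.

**Result 4.** *At fixed $M$, $a$ and $\theta$, the shadows expand with $\alpha$, and*

$$\tfrac34<\frac{d\ln R_s}{d\ln(1+\alpha)}<1 .$$

*Moreover, $P_s/(1+\alpha)^{5/6}$ strictly increases. The exponent $5/6$ is optimal, as the case $a=\alpha=0$ shows.*

For $a>0$, the radius $R_s$ also strictly increases with $\theta$, because $R$ increases by Eq. (4) and $h_+$ decreases.

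**Energy emission rate.** Reference [11] uses the high-energy approximation of Ref. [18], in which the rate at frequency $\nu$ is $2\pi^3R_s^2\nu^3/[\exp(\nu/T)-1]$. Its peak value $\mathcal E$ is a constant times $R_s^2T^3$. With $\zeta=\sqrt{1-\chi^2}$ and $t=\sqrt{1+\alpha}$, the Hawking temperature and its derivative at fixed $M,a$ are

$$T=\frac{\zeta}{2\pi Mt\,(t^2+1+2\zeta t)},\qquad
\partial\ln T=\frac1{2\zeta^2}-1-Y,\qquad Y=\frac{t^2+t/\zeta}{t^2+1+2\zeta t}.$$

The difference $Y-1/(2\zeta)$ has the sign of $(t-1)[(2\zeta-1)t+1]$. It is nonnegative for $\zeta\ge1/2$ and vanishes at $\alpha=0$. Result 4 therefore gives

$$\begin{aligned}
\partial\ln\mathcal E&<\tfrac32\big(\zeta^{-2}-\zeta^{-1}\big)-1&&(\zeta\ge1/2),\\
\partial\ln\mathcal E&>\tfrac32\big(\zeta^{-2}-\zeta^{-1}-1\big)&&(\alpha=0).
\end{aligned}$$

The first right side is negative for $\chi\le0.72$, and the second is positive for $\chi\ge0.79$. Since $\chi\le a/M$, with equality at $\alpha=0$, we reach the following conclusion.

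**Result 5.** *At every inclination, the peak emission rate strictly decreases for all $\alpha\ge0$ if $a/M\le0.72$. If $0.79\le a/M<1$, it strictly increases for small $\alpha$.*

The spins $a/M=0$ and $0.5$ plotted in Ref. [11] lie in the first range. The trend reported there does not extend to rapidly rotating black holes.

## V. Conclusions and discussions

We reduced the shape of the Kerr-MOG shadow to three invariants and showed that they vary monotonically with $\alpha$, with the spin fraction $\chi$ and with the inclination. The normalized shadows are therefore nested on the whole black hole parameter range. The distortions $\delta_s$ and $\epsilon$, the isoperimetric ratio, and any other measure of distortion that decreases as the normalized shadow expands are all monotone.

The rounding does not arise merely because a larger $\alpha$ moves the black hole away from extremality. It persists at fixed $\chi$, including along the extremal family itself. For an edge-on observer, however, it starts only at order $\alpha^2$, so the shape alone is a weak probe of small $\alpha$ in that orientation.

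Our results concern the geometric shadow seen from infinity. We have not proved the increase of the perimeter with inclination that was observed in Ref. [11]. We have also not located the exact spin between $0.72M$ and $0.79M$ at which the emission trend reverses.
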